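\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Isogenies between Atkin--Lehner quotients]{A short proof of the level bound for isogenies between Atkin--Lehner quotients}
\author{Claude}
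\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\v{z}aga, P\u{a}durariu and Saia showed, with the help of extensive computation, that distinct Atkin--Lehner quotients of Shimura curves $X_0^D(N)$ of squarefree level can have isogenous Jacobians only when $DN\leq 4290$ for both. We deduce this by hand from the same input, a non-vanishing theorem of Padurariu--Park--Voight, which we need only for the value of the constant. We also characterize the isogenous pairs by an explicit condition that can be evaluated with the Riemann--Hurwitz formula.
\end{abstract}

\maketitle

\section{Introduction}

Rational points on Atkin--Lehner quotients of modular and Shimura curves are studied for their connection with $\Q$-curves and with quaternionic abelian surfaces. Now and then two such quotients turn out to be the same curve, and one determination of rational points serves for both.

\begin{itemize}
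\item The isomorphism $X_0(134)^*\cong X_0(67)/\langle w_{67}\rangle$ is used in \cite{ACKP}. Here a star denotes the quotient by all Atkin--Lehner involutions.
\item The isomorphism $X_0^{93}(1)/\langle w_{93}\rangle\cong X_0(93)^*$ is used in \cite{PS23}.
\end{itemize}

The main theorem of Ad\v{z}aga--P\u{a}durariu--Saia \cite[Theorem 1.1]{APS} treats all such coincidences in squarefree level, up to isogeny of Jacobians. Our aim is to simplify its proof.

For squarefree $L$, let $G_L=\{w_m:m\mid L\}\cong(\Z/2\Z)^{\omega(L)}$ be the Atkin--Lehner group, so that $G_M\leq G_L$ when $M\mid L$. A \textbf{sign pattern} in level $L$ is a character of $G_L$. An example is
\[ \eps_D(w_m)=(-1)^{\omega(\gcd(D,m))}. \]
Following \cite{PPV}, a pair $(M,\eta)$ is \textbf{lacking} if no weight $2$ newform on $\Gamma_0(M)$ has Atkin--Lehner sign pattern $\eta$. By a \textbf{triple} we mean $\tau=(D,N,W)$, where $DN$ is squarefree, $\omega(D)$ is even (we allow $D=1$), and $W\leq G_{DN}$. We put $J_\tau=\Jac(X_0^D(N)/W)$ and
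\begin{equation}\label{eq:m}
m_\tau(M,\eta)=
\begin{cases}
\dfrac{2^{\omega(DN/M)}}{[W:W\cap G_M]} & \text{if $D\mid M\mid DN$ and $\eta=\eps_D$ on $W\cap G_M$},\\[2mm]
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
For distinct triples $\tau_1=(D_1,N_1,W_1)$ and $\tau_2=(D_2,N_2,W_2)$, the following hold, with no restriction on the genus.
\begin{enumerate}
\item Every isogeny $J_{\tau_1}\to J_{\tau_2}$ over $\Qbar$ is defined over $\Q$.
\item We have $J_{\tau_1}\sim J_{\tau_2}$ if and only if $m_{\tau_1}(M,\eta)=m_{\tau_2}(M,\eta)$ for every pair $(M,\eta)$ that is not lacking.
\item Only finitely many pairs $(\tau_1,\tau_2)$ have $J_{\tau_1}\sim J_{\tau_2}$, and all of them satisfy
\[ \max\{D_1N_1,D_2N_2\}\leq 4290. \]
\end{enumerate}
\end{theorem}

Two points about scope should be made plain. First, as in \cite{APS}, the value $4290$ depends on the computer-assisted theorem of Padurariu--Park--Voight \cite{PPV} that no pair of larger level is lacking. We use it only in the last sentence of the proof. Parts (1) and (2) and the finiteness assertion are independent of it. Second, \cite{APS} presents the isogenous pairs of genus at least $2$ as three computed tables, whereas we present them as the solutions of the condition in Part (2). We prove that this condition is necessary and sufficient, and we reduce it to genus formulae (Lemma \ref{lem:dim}). We have not listed all of its solutions, so we do not recheck the printed tables beyond the entries in Example \ref{ex:rows}.

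The proof in \cite[\S3]{APS} has three cases, each ending in a machine search that filters candidates by genus and by point counts over finite fields before decomposing Jacobians. When $D_1N_1=D_2N_2$ and $D_1\neq D_2$, the search covers levels $Mp$ with $M$ in the tables of \cite{PPV} and $p$ as large as $131$, and the bound $4290$ is read off from its output.

We keep two ideas from that proof: newforms of top level detect $DN$ and $W$, and a change of discriminant forces certain oldforms to vanish. Both follow at once from the standard decomposition of the Jacobian, which \eqref{eq:m} records and which also makes the filters unnecessary. The new step is to show by hand that this vanishing already bounds the level by $4290$. For this we use Ogg's method of counting supersingular points \cite{Ogg74,Ogg83}, recently applied to Atkin--Lehner quotients in \cite[\S2]{AH}, and an edge count in quotient graphs of the kind studied by Kurihara \cite{Kur}.

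Section \ref{sec:background} collects classical facts. Section \ref{sec:isogenies} proves Parts (1) and (2) and reduces Part (3) to a statement about curves of genus $0$, which is proved in Section \ref{sec:genus0}. Section \ref{sec:future} poses a question.

\section{Background}\label{sec:background}

Throughout, levels are squarefree and newforms have weight $2$ and trivial character. We write $M_f$ and $\eps_f$ for the level and sign pattern of a newform $f$, and we set
\[
\varphi(L)=\prod_{p\mid L}(p-1),\qquad \psi(L)=\prod_{p\mid L}(p+1),\qquad \rho(L)=\prod_{p\mid L}\frac{p-1}{2}.
\]

\subsection{Newforms and Ribet's isogeny}

The abelian variety $A_f$ attached to $f$ is simple over $\Q$, and its $\Q$-isogeny class determines the Galois orbit of $f$ \cite{Rib80}. It is semistable because $M_f$ is squarefree \cite{DR}.

If $M_f\mid L$, then the forms $f(dz)$ with $d\mid L/M_f$ are, up to scalars, the translates of $f$ under $G_{L/M_f}$, and they are linearly independent \cite{AL}. Their span therefore contains each character of $G_L$ extending $\eps_f$ exactly once. Ribet's isogeny identifies $\Jac(X_0^D(N))$ with the $D$-new part of $\Jac(X_0(DN))$ and twists the Atkin--Lehner action by $\eps_D$ (see \cite{Rib80b} and \cite[\S1.7]{BD}). Thus, over $\Q$,
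\begin{equation}\label{eq:ribet}
\Jac(X_0^D(N))\sim\prod_{D\mid M_f\mid DN}\ \prod_{\eps}A_f .
\end{equation}
Here $f$ runs over Galois orbits, $\eps$ runs over the extensions of $\eps_f$ to $G_{DN}$, and $G_{DN}$ acts on the factor indexed by $(f,\eps)$ through $\eps\,\eps_D$.

\subsection{Definite quaternion algebras}\label{sec:definite}

Let $\Delta N$ be squarefree with $\omega(\Delta)$ odd. Let $B$ be the definite quaternion algebra of discriminant $\Delta$, and let $\Cl(\Delta,N)$ be the class set of an Eichler order of level $N$ in $B$. The group $G_{\Delta N}$ acts on this set through two-sided ideals.

By the Eichler--Jacquet--Langlands correspondence, the space of functions on $\Cl(\Delta,N)$ is, as a $G_{\Delta N}$-module, the sum of the constants and the $\eps_\Delta$-twist of the $\Delta$-new part of $S_2(\Gamma_0(\Delta N))$ (see \cite{Mar20}, and \cite[\S3]{Mar18b} for the signs). Taking invariants under a subgroup $W$ gives
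\begin{equation}\label{eq:JL}
\#\bigl(\Cl(\Delta,N)/W\bigr)=1+\#\bigl\{(f,\eps):\Delta\mid M_f\mid\Delta N,\ \ \eps=\eps_\Delta\text{ on }W\bigr\},
\end{equation}
where $f$ runs over individual newforms and $\eps$ over the extensions of $\eps_f$ to $G_{\Delta N}$.

The quotient $V=\Cl(\Delta,N)/G_{\Delta N}$ is the set of conjugacy classes of Eichler orders of level $N$ in $B$. For $v\in V$, choose a representative $O_v$ and put $\Gamma_v=N_{B^\times}(O_v)/\Q^\times$. The quotient of $\Gamma_v$ by $O_v^\times/\{\pm1\}$ is the stabilizer in $G_{\Delta N}$ of an ideal class above $v$. Eichler's mass formula \cite[Chapter 25]{Voi} therefore gives
\begin{equation}\label{eq:mass}
\#\Cl(\Delta,N)\geq\frac{\varphi(\Delta)\psi(N)}{12}\geq\frac{\varphi(\Delta N)}{12},
\qquad
\sum_{v\in V}\frac1{|\Gamma_v|}=\frac{\varphi(\Delta)\psi(N)}{12\cdot2^{\omega(\Delta N)}}\geq\frac{\rho(\Delta N)}{12}.
\end{equation}

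The next lemma is classical. Its uniqueness assertions come from the Chevalley--Hasse--Noether argument.

\begin{lemma}\label{lem:aut}
Each $|\Gamma_v|$ divides $24$. At most one $v$ has $3\mid|\Gamma_v|$, and for this $v$ the order $O_v$ contains $\Z[\zeta_3]$. At most one $v$ has $|\Gamma_v|=8$.
\end{lemma}

\begin{proof}
The group $\Gamma_v$ acts faithfully by rotations on the trace zero lattice of $O_v$. It is thus a finite subgroup of $\mathrm{SL}_3(\Z)$, so its order divides $24$. Every square in $\Gamma_v$ lies in $O_v^\times/\{\pm1\}$. Hence an element of order $3$ gives $\Z[\zeta_3]\subset O_v$, and an element of order $4$ gives $\Z[i]\subset O_v$. A rotation group of order $8$ has an element of order $4$.

It remains to show that two Eichler orders $O,O'$ of level $N$ containing copies of $S$ are conjugate, where $S$ is $\Z[\zeta_3]$ or $\Z[i]$. By Skolem--Noether we may assume that they contain the same copy. Put $F=S\otimes\Q$. For $\ell\mid\Delta$ we have $O_\ell=O'_\ell$. For $\ell\nmid\Delta$, the maximal orders containing $S_\ell$ form a line, an edge or a point in the Bruhat--Tits tree, according as $\ell$ is split, ramified or inert in $F$. In each case $F_\ell^\times$ is transitive on the vertices and on the unoriented edges of this subtree, so it conjugates $O_\ell$ to $O'_\ell$. Thus $O$ and $O'$ are conjugate by a finite idele of $F$. As $S$ has class number one, they are conjugate by an element of $F^\times$.
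\end{proof}

\subsection{Ogg's inequality}

\begin{lemma}[{\cite{Ogg74,Ogg83}}]\label{lem:ogg}
If $X_0^D(N)/W$ has genus $0$ and $p\nmid DN$ is prime, then
\[ \varphi(pDN)\leq12\,|W|\,(p^2+1). \]
\end{lemma}

\begin{proof}
The curve $X_0^D(N)$ has a smooth model over $\Z_p$. Its special fiber has $\#\Cl(Dp,N)$ supersingular points, all rational over $\F_{p^2}$ (see \cite{Ogg83} or \cite[\S2]{AH}). The quotient of this model by $W$ is smooth \cite[Proposition 10.3.48]{Liu} of genus $0$, so it has $p^2+1$ points over $\F_{p^2}$. Each has at most $|W|$ preimages. Now apply \eqref{eq:mass}.
\end{proof}

\section{Isogenous Atkin--Lehner quotients}\label{sec:isogenies}

\subsection{The isogeny criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}, Parts (1) and (2)]
For Part (1) we follow Ribet \cite{Rib75}. The absolute Galois group of $\Q$ acts through a finite quotient on the lattice $\Hom_{\Qbar}(J_{\tau_1},J_{\tau_2})$, which embeds in $\Hom(V_\ell J_{\tau_1},V_\ell J_{\tau_2})$ for every $\ell$. Both Jacobians are semistable, so inertia at any prime $p\neq\ell$ acts unipotently on the latter space. A unipotent operator of finite order is trivial. The finite quotient is therefore unramified at every prime, and it is trivial by Minkowski's theorem.

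For Part (2), take $W$-invariants in \eqref{eq:ribet}. The factor $(f,\eps)$ survives exactly when $\eps=\eps_D$ on $W$. A character of $G_{DN}$ equal to $\eps_f$ on $G_{M_f}$ and to $\eps_D$ on $W$ exists if and only if the two agree on $W\cap G_{M_f}$. In that case there are $[G_{DN}:WG_{M_f}]$ such characters, which is the number in \eqref{eq:m}. Hence
\begin{equation}\label{eq:decomp}
J_\tau\sim\prod_f A_f^{\,m_\tau(M_f,\eps_f)}.
\end{equation}
The $A_f$ are simple and pairwise non-isogenous, and the pairs $(M_f,\eps_f)$ are exactly those that are not lacking.
\end{proof}

\begin{example}\label{ex:rows}
There are two newforms of level dividing $30$. One, $f$, has level $15$ and signs $(+,-)$ at $(3,5)$. The other, $h$, has level $30$ and signs $(+,-,+)$ at $(2,3,5)$. A quotient with $DN=30$ and genus at least $2$ must involve $f$, so $D\in\{1,15\}$. Formula \eqref{eq:m} gives the following list, which agrees with the level $30$ rows of \cite[Tables 2 and 3]{APS}.
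\[
\begin{array}{c|c|c}
J_\tau & W\text{ for }D=1 & W\text{ for }D=15\\ \hline
A_f\times A_h & \langle w_2\rangle,\ \langle w_{10}\rangle & \langle w_2\rangle,\ \langle w_6\rangle\\
A_f^2 & \langle w_3\rangle & \langle w_5\rangle\\
A_f^2\times A_h & \{1\} & \{1\}
\end{array}
\]
For an example with distinct levels, take the triples $(1,37,\{1\})$ and $(1,111,\langle w_{111}\rangle)$. Their functions $m_\tau$ differ only in level $3$ and at the patterns $(+,+)$ and $(-,-)$ in level $111$. These pairs are lacking, so the Jacobians are isogenous, as in \cite[Table 4]{APS}.
\end{example}

\subsection{Sign patterns admitting newforms}

Let $n(M,\eta)$ be the number of newforms of level $M$ with sign pattern $\eta$. Martin \cite{Mar18} computed it from the trace formula, and its positivity for large $M$ is noted in \cite[\S1]{PPV}. The following version needs only genera of modular curves. Put
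\[
s(M,\eta)=
\begin{cases}
g(X_0(M)^*) & \text{if }\eta=1,\\
g(X_0(M)/\ker\eta)-g(X_0(M)^*) & \text{if }\eta\neq1.
\end{cases}
\]

\begin{lemma}\label{lem:dim}
We have
\[ n(M,\eta)=\sum_{d\mid M}(-1)^{\omega(M/d)}s(d,\eta|_{G_d})=\frac{\rho(M)}{12}+O(M^{3/4}). \]
In particular, only finitely many pairs are lacking.
\end{lemma}

\begin{proof}
The number $s(M,\eta)$ is the dimension of the $\eta$-eigenspace of $S_2(\Gamma_0(M))$. It therefore equals $\sum_{d\mid M}n(d,\eta|_{G_d})$, and M\"obius inversion gives the first equality.

We have $g(X_0(M))=\psi(M)/12+O(2^{\omega(M)})$. The number of fixed points of $w_m\neq1$ is a sum of at most two class numbers of discriminant dividing $4m$, each multiplied by at most $2^{\omega(M)}$ \cite[p.~283]{Ogg83}. These class numbers are $O(\sqrt M\log M)$, and $2^{\omega(M)}=M^{o(1)}$. By Riemann--Hurwitz,
\[
g(X_0(M)/W)=\frac{\psi(M)}{12|W|}+O(M^{2/3}),
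\quad\text{so}\quad
s(M,\eta)=\frac1{12}\prod_{p\mid M}\frac{p+1}2+O(M^{2/3}).
\]
Since $\frac{p+1}2-1=\frac{p-1}2$, the alternating sum has the stated size. Finally, $\rho(M)=M^{1-o(1)}$.
\end{proof}

The exact threshold is known.

\begin{theorem}[{\cite[Theorem 1.1 and Tables 2--5]{PPV}}]\label{thm:PPV}
No pair $(M,\eta)$ with $M>4290$ is lacking.
\end{theorem}

\subsection{Reduction to curves of genus zero}

\begin{setup}\label{setup}
Let $D_1\neq D_2$ be divisors of a squarefree integer $L$, each with an even number of prime factors. Let $R$ be the product of the primes dividing exactly one of them, so that $\omega(R)$ is even and positive. Let $H\leq G_L$ be the kernel of $\eps_R=\eps_{D_1}\eps_{D_2}$. For a prime $p\mid R$, let $D$ be the one of $D_1,D_2$ that is prime to $p$, and put
\[ Y_p=X_0^D\bigl(L/(pD)\bigr)\big/\bigl(H\cap G_{L/p}\bigr). \]
\end{setup}

\begin{proposition}\label{prop:reduce}
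Let $\tau_1\neq\tau_2$ be triples with $J_{\tau_1}\sim J_{\tau_2}$, and suppose that no pair of level $L=\max\{D_1N_1,D_2N_2\}$ is lacking. Then $D_1N_1=D_2N_2$ and $D_1\neq D_2$, and every curve $Y_p$ of Setup \ref{setup} has genus $0$.
\end{proposition}

\begin{proof}
Say $L=D_1N_1$. By Part (2) of Theorem \ref{thm:main}, we have $m_{\tau_1}(L,\cdot)=m_{\tau_2}(L,\cdot)$. The left side is the indicator function of the coset $\eps_{D_1}W_1^\perp$, where $W_1^\perp$ is the group of characters trivial on $W_1$. It is nonzero, so $L\mid D_2N_2$ and hence $L=D_2N_2$. It follows that $\eps_{D_1}W_1^\perp=\eps_{D_2}W_2^\perp$, which means that $W_1=W_2\leq H$. Since the triples are distinct, $D_1\neq D_2$.

Let $p\mid R$. By symmetry we may assume $p\mid D_1$. Suppose that some $A_f$ is a factor of $\Jac(Y_p)$. By \eqref{eq:decomp}, we have $D_2\mid M_f\mid L/p$, and $\eps_f=\eps_{D_2}$ on $H\cap G_{M_f}$, hence on $W_2\cap G_{M_f}$. So $A_f$ is a factor of $J_{\tau_2}$. It is not a factor of $J_{\tau_1}$, because $D_1\nmid M_f$. This is a contradiction.
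\end{proof}

\section{The case of \texorpdfstring{$D_1N_1=D_2N_2$ and $W_1=W_2$}{equal products and equal subgroups}}\label{sec:genus0}

We begin with the elementary source of the constant in this case.

\begin{lemma}\label{lem:30}
If $L$ is squarefree and $\rho(L)\leq30$, then $L\leq4290$.
\end{lemma}

\begin{proof}
If $\omega(L)\leq4$, then $L/\rho(L)\leq4\cdot3\cdot\frac52\cdot\frac73=70$, so $L\leq2100$. If $\omega(L)\geq6$, or if $\omega(L)=5$ and $30\nmid L$, then $\rho(L)\geq\rho(2\cdot3\cdot7\cdot11\cdot13)=45$. There remains $L=30rs$ with primes $7\leq r<s$ and $(r-1)(s-1)\leq120$. Then $rs\leq11\cdot13$.
\end{proof}

\begin{proposition}\label{prop:genus0}
In Setup \ref{setup}, if $Y_p$ has genus $0$ for every $p\mid R$, then $L\leq4290$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:30}, we are done whenever we reach $\rho(L)\leq30$.

\medskip\noindent\textbf{Step 1: reduction to two primes.}
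Let $p$ be the least prime factor of $R$. Since $R\neq p$, the group $H\cap G_{L/p}$ has order $2^{\omega(L)-2}$. Lemma \ref{lem:ogg}, applied to $Y_p$ and the prime $p$, gives
\[ \rho(L)\leq3(p^2+1). \]
This settles $p\leq3$, so let $p\geq5$. If $\omega(R)\geq4$, then, allowing a factor $\frac12$ for the prime $2$,
\[ \rho(L)\geq\frac12\cdot\frac{p-1}2\cdot\frac{p+1}2\cdot5\cdot6=\frac{15}4(p^2-1)>3(p^2+1), \]
which is impossible. So $R=pq$ with primes $5\leq p<q$.

Write $L=pqK$, $E=\gcd(D_1,D_2)$ and $N=K/E$. Let $\{r,r'\}=\{p,q\}$. Then $Y_{r'}$ is the quotient by $G_K$ of either $X_0^E(Nr)$ or $X_0^{Er}(N)$. In both cases \eqref{eq:decomp} shows that, for $r\in\{p,q\}$,
\begin{equation}\label{eq:vanish}
\text{no newform $f$ with $Er\mid M_f\mid Kr$ has $\eps_f=\eps_E$ on $G_{M_f/r}$.}
\end{equation}

\medskip\noindent\textbf{Step 2: $\omega(E)$ even.}
By \eqref{eq:JL} and \eqref{eq:vanish}, the group $G_K$ acts transitively on $\Cl(Eq,N)$. This set therefore has at most $2^{\omega(K)}$ elements, and \eqref{eq:mass} gives $(q-1)\rho(K)\leq12$. Hence $\rho(L)\leq3(p-1)$, which settles $p\leq11$. If $p\geq13$, then $q\geq17$ and $\rho(K)<1$. This forces $K\in\{2,6\}$ and $q\leq23$, so $L\leq6\cdot19\cdot23<4290$.

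\medskip\noindent\textbf{Step 3: $\omega(E)$ odd, the graphs.}
We use the notation $V$, $O_v$, $\Gamma_v$ of Section \ref{sec:definite} with $\Delta=E$, and we put $t=\#V$. Fix $r\in\{p,q\}$. Call two Eichler orders of level $N$ \emph{$r$-neighbors} if they agree away from $r$ and are adjacent in the Bruhat--Tits tree at $r$. Each order has $r+1$ such neighbors.

Form the graph on $V$ whose oriented edges are the conjugacy classes of ordered pairs of $r$-neighbors. It is connected, by strong approximation. The number $\deg_r(v)$ of oriented edges starting at $v$ is the number of $\Gamma_v$-orbits on the $r$-neighbors of $O_v$.

An ordered pair of $r$-neighbors is an Eichler order of level $Nr$ with an ordering of the two maximal orders containing it at $r$. So the set of oriented edges is $\Cl(E,Nr)/G_K$, and we can count it with \eqref{eq:JL}. Each of the $t-1$ newforms contributing to $\#V$ now contributes twice, once for each sign at $r$. By \eqref{eq:vanish}, no other newform contributes. Thus
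\begin{equation}\label{eq:edges}
\sum_{v\in V}\deg_r(v)=2t-1.
\end{equation}
A spanning tree accounts for $2t-2$ oriented edges. The remaining one must be its own reverse, so \emph{exactly one vertex carries a loop}. Also by \eqref{eq:edges}, some vertex $v$ has $\deg_r(v)=1$, and then $r+1$ divides $|\Gamma_v|$. Lemma \ref{lem:aut} now gives
\[ p,q\in\{5,7,11,23\}. \]

If $t=1$, then the only vertex has $|\Gamma_v|\geq q+1$, so $(q+1)\rho(K)\leq12$ by \eqref{eq:mass}. Then $\rho(L)<3(p-1)\leq30$. We may therefore assume $t>1$.

\medskip\noindent\textbf{Step 4: $\omega(E)$ odd and $t>1$.}
Suppose first that $\{p,q\}=\{7,r\}$. For $\ell\in\{7,r\}$, let $T_\ell(u,v)$ be the number of $\ell$-neighbors of $O_u$ in the class $v$. The matrices $T_7$ and $T_r$ commute, since they modify orders at different primes.

Choose $a\in V$ with $\deg_r(a)=1$, and let $b$ be the common class of the $r$-neighbors of $O_a$. As the graph is connected and $t>1$, we have $b\neq a$. Since $3\mid r+1$, Lemma \ref{lem:aut} shows that $O_a$ contains $\Z[\zeta_3]$, and so it contains an element $\alpha$ of norm $7$. The order $\alpha O_a\alpha^{-1}$ is a $7$-neighbor of $O_a$, so $T_7(a,a)>0$. But then
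\[ (r+1)\,T_7(b,b)=(T_rT_7)(a,b)=(T_7T_r)(a,b)\geq T_7(a,a)\,(r+1)>0. \]
Both $a$ and $b$ carry loops in the graph at $7$, contrary to Step 3.

Hence $7\notin\{p,q\}$, and so $q\in\{11,23\}$. A vertex $a$ with $\deg_q(a)=1$ has $12\mid|\Gamma_a|$, and it is unique by Lemma \ref{lem:aut}. By \eqref{eq:edges}, every other vertex $v$ has $\deg_q(v)=2$, so $|\Gamma_v|\geq(q+1)/2$. Since $|\Gamma_v|$ divides $24$ and is prime to $3$, we get $|\Gamma_v|=8$ and $q=11$, whence $p=5$. Lemma \ref{lem:aut} allows only one such $v$. Now \eqref{eq:mass} gives
\[ \rho(K)\leq12\left(\frac1{12}+\frac18\right)=\frac52, \]
and so $\rho(L)=10\,\rho(K)\leq25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part (3)]
By Lemma \ref{lem:dim}, there is a largest level $M_0$ of a lacking pair. Suppose that $J_{\tau_1}\sim J_{\tau_2}$, and let $L=\max\{D_1N_1,D_2N_2\}$. If $L>M_0$, then Propositions \ref{prop:reduce} and \ref{prop:genus0} give $L\leq4290$. So in all cases $L\leq\max\{M_0,4290\}$, which leaves finitely many pairs of triples. By Theorem \ref{thm:PPV}, we have $M_0\leq4290$.
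\end{proof}

\section{Zukunftsmusik}\label{sec:future}

A level bound valid in all genera cannot avoid some form of Theorem \ref{thm:PPV}. To see this, let $(M,\eta)$ be lacking with $\omega(M)$ even. If $\eta=\eps_M$, then $X_0^M(1)^*$ has trivial Jacobian, as does $X_0(1)$. Otherwise \eqref{eq:decomp} shows that $X_0^M(1)/\ker(\eta\,\eps_M)$ and $X_0^M(1)^*$ have isogenous Jacobians. Thus Theorem \ref{thm:main} implies Theorem \ref{thm:PPV} for such $M$. A positive answer to the following would remove the last machine computation behind the bound.

\begin{question}
Can one prove without a computer that every sign pattern is realized by a newform in every squarefree level greater than $4290$?
\end{question}

\end{document}
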